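\documentclass[aps,pra,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title{How much negativity is needed for a complete\\ operator expansion of quantum statistics?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A complete expansion of quantum statistics into intermediate elements must assign negative weights to state preparations, to measurements, or to both. Here, I determine how large these weights have to be. For self-adjoint expansions with any number of elements, the optimal trade-off between the total negative weight of preparations and that of measurements is derived exactly in every dimension $d$. For orthogonal expansions with equal weights, the class that contains the usual discrete Wigner functions, the smallest possible worst-case sum negativity of states is shown to be $(1+o(1))\sqrt{d/8}$. It is attained by a basis of operators that are nearly of rank two, and no overcomplete self-adjoint expansion with the same measurement negativity does better at leading order. The representations derived from symmetric informationally complete measurements, which are known to minimize the size of individual negative entries, thus fail to minimize the sum negativity in every sufficiently large dimension. Complex-valued expansions lower the central part of the trade-off by a factor of $\pi/4$ and no further.
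\end{abstract}

\maketitle

\section{Introduction}

The Born rule can be written in many ways as a sum over intermediate elements, so that it looks like the classical law of total probability. In none of these forms are all the terms probabilities. This was established by Spekkens and by Ferrie and Emerson \cite{Spe08,Fer08}, and Hofmann has made it the basis of an account of causality in quantum mechanics \cite{Hof20}. He observed that every complete operator expansion is a decomposition of the operator that swaps two systems, and concluded from the negative eigenvalues of that operator that the elements cannot be positive, orthogonal and complete at once. For expansions obtained from an actual measurement, the same argument shows that the reconstruction operators need an eigenvalue of $-1$ or less. But how much negative weight is needed altogether, and how can it be divided between the preparation and the measurement? The question has a practical side, because the total negative weight is a resource in quantum computation and governs the cost of Monte Carlo simulations \cite{Vei14,Pas15}. Expansions have been optimized numerically for this reason \cite{Kou22,Kul23}.

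The closest analytical results concern orthogonal expansions with equal weights \cite{Zhu16,DeB17,DeB20}. Zhu found a lower bound on the size of the most negative single entry of the quasi-probability, and showed that it is reached only by a representation built from a symmetric informationally complete measurement (SIC) \cite{Zhu16}. DeBrota and Fuchs posed the corresponding problem for the sum of all negative entries \cite{DeB17}. They found its maximum in dimensions three and four and showed that SICs do not give its minimum in dimension three. As far as I know, its minimum has not been determined in general dimension, even asymptotically. For unrestricted expansions, the two extreme cases in which all the negativity is put on one side follow from results on entanglement \cite{Vid99} and on projection constants \cite{Gor74,Def24}, but I know of no determination of the trade-off between them.

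In the following, I derive this trade-off exactly for all self-adjoint expansions, and I solve the minimization problem for orthogonal expansions to leading order in the dimension. The lower bounds come from testing an expansion with a randomly selected pure state, which turns each element into a weighted sum of exponential random variables. Each bound is then matched by a construction. The optimal elements turn out to consist of essentially one positive and one negative projector.

\section{The negative weights of an operator expansion}
\label{sec:weights}

Consider a Hilbert space of dimension $d\geq 2$. In the notation of \cite{Hof20}, an expansion is a finite family of operator pairs $\hat\Lambda(i),\hat R(i)$ that assigns the weights
\begin{equation}
P(i|a)=\Tr\big(\hat\Lambda(i)\hat\rho(a)\big),\qquad P(b|i)=\Tr\big(\hat E(b)\hat R(i)\big)
\end{equation}
to a state $\hat\rho(a)$ and to a positive operator-valued measure (POVM) $\{\hat E(b)\}$. Both sets of weights should sum to one, so I require $\sum_i\hat\Lambda(i)=\hat I$ and $\Tr\hat R(i)=1$ throughout. The expansion is complete if $\sum_iP(b|i)P(i|a)$ always equals the Born probability. This is equivalent to
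\begin{equation}
\label{eq:swap}
\sum_i\hat R(i)\otimes\hat\Lambda(i)=\hat U_{\mathrm{SWAP}}.
\end{equation}
The operators need not be linearly independent. To include incomplete expansions as well, define
\begin{equation}
D=\sum_i\Tr\big(\hat\Lambda(i)\hat R(i)\big).
\end{equation}
A projective measurement in an orthonormal basis has $D=d$. Multiplying Eq.~(\ref{eq:swap}) by $\hat U_{\mathrm{SWAP}}$ and taking the trace shows that every complete expansion has $D=d^2$.

The departure from positivity is measured on each side by the largest absolute sum of weights,
\begin{equation}
S_P=1+2N_P=\max_{\hat\rho(a)}\sum_i|P(i|a)|,\qquad
S_M=1+2N_M=\max_i\sup_{\{\hat E(b)\}}\sum_b|P(b|i)|.
\end{equation}
If the operators are self-adjoint, the preparation negativity $N_P$ and the measurement negativity $N_M$ are the largest total negative weights that occur. In particular, $N_P$ is the sum negativity studied in \cite{DeB17}. For self-adjoint $\hat R(i)$ the supremum is the trace norm $\|\hat R(i)\|_1$, attained by measuring in the eigenbasis, so $N_M$ is the largest trace of the negative part of any $\hat R(i)$. The impossibility result of \cite{Spe08,Fer08,Hof20} says that completeness excludes $N_P=N_M=0$.

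I will call an expansion orthogonal if it has $d^2$ elements with
\begin{equation}
\label{eq:ortho}
\Tr\big(\hat R^\dagger(i)\hat R(j)\big)=d\,\delta_{i,j},\qquad\hat\Lambda(i)=\hat R^\dagger(i)/d.
\end{equation}
Any $d^2$ unit-trace operators with these product traces form a complete and normalized expansion. Note that equal weights $\Tr\hat\Lambda(i)=1/d$ are part of this definition. The self-adjoint orthogonal expansions are the representations of \cite{Zhu16,DeB17}. The Kirkwood-Dirac distribution of two mutually unbiased bases is a complex example.

The following three results will be proved.

\begin{enumerate}
\item
{\bf Exact trade-off:}\\
Let $d\leq D\leq d^2$ and $0\leq\nu\leq D/d-1$. Among self-adjoint expansions with this value of $D$ and with $N_M\leq\nu$, the infimum of $N_P$ is
\begin{equation}
\label{eq:main}
f(\nu,D)=\max_{0\leq t\leq 1/(1+d\nu)}\big[1-(1+d\nu)t\big]\,(1-t)^{d-2}\,\big[1+(D-1)t\big]-1.
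\end{equation}
Among complete self-adjoint expansions with $N_M\leq\nu$, it is $f(\nu,d^2)$.

\item
{\bf Optimal orthogonal expansions:}\\
Every orthogonal expansion, real or complex, has $N_P\geq\sqrt{d/8}-1$. Among the self-adjoint ones, the minimum of $N_M$ is exactly $(\sqrt{2d-1}-1)/2$. For every large $d$, there is a single self-adjoint orthogonal expansion with
\begin{equation}
\label{eq:best}
N_P=\sqrt{d/8}+O\big(d^{1/4}\sqrt{\ln d}\big),\qquad N_M=\sqrt{d/2}+O\big(d^{3/8}\big).
\end{equation}

\item
{\bf Complex expansions:}\\
Let $m>1$. Among all complete expansions with $S_M\leq m$, self-adjoint or not,
\begin{equation}
\label{eq:complex}
\frac{\pi d}{4(m+2)}\leq\inf S_P\leq1+\frac{\pi d}{4(m-1)}.
\end{equation}
\end{enumerate}

\section{A bound from randomly selected states}
\label{sec:bound}

The worst state is at least as bad as an average one. For any operator $\hat A$, let
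\begin{equation}
W(\hat A)=d\int d\phi\;\big|\langle\phi|\hat A|\phi\rangle\big|,
\end{equation}
where $d\phi$ is the unitarily invariant probability measure on pure states. This is the norm associated with the uniform POVM \cite{Mat09}. Averaging over the input state gives
\begin{equation}
\label{eq:average}
S_P\geq\frac1d\sum_iW\big(\hat\Lambda(i)\big).
\end{equation}
A vector $|g\rangle$ of independent standard complex Gaussian components has a uniformly distributed direction and an independent squared length of mean $d$. Hence $W(\hat A)=\Ex|\langle g|\hat A|g\rangle|$. If $\hat A$ is self-adjoint with eigenvalues $\lambda_1\geq\dots\geq\lambda_d$, this becomes
\begin{equation}
\label{eq:exp}
W(\hat A)=\Ex\Big|\sum_k\lambda_kX_k\Big|,
\end{equation}
where the $X_k$ are independent exponential variables of mean one.

We obtain a lower bound on Eq.~(\ref{eq:exp}) by replacing the sign of the sum with the sign of a fixed test variable. For $0\leq t<1/(1+d\nu)$, set
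\begin{equation}
v=1-t,\qquad u=v-d\nu t,\qquad p=u\,v^{d-2},
\end{equation}
so that $0<u\leq v\leq1$. The test variable is
\begin{equation}
T=X_1-V,\qquad V=\Big(\frac1v-1\Big)\sum_{k=2}^{d-1}X_k+\Big(\frac1u-1\Big)X_d\geq0.
\end{equation}
For fixed $V$, the event $T>0$ has probability $e^{-V}$ and contributes $(1+V)e^{-V}$ to the mean of $X_1$. Using $\Ex e^{-cX}=1/(1+c)$ and $\Ex Xe^{-cX}=1/(1+c)^2$, we find $\Ex e^{-V}=p$ and
\begin{eqnarray}
\Ex[X_1;T>0]&=&p\,[1+(d-2)(1-v)+(1-u)]=p\,[v+d(1+\nu)t],\nonumber\\
\Ex[X_k;T>0]&=&p\,v\qquad(1<k<d),\nonumber\\
\Ex[X_d;T>0]&=&p\,u=p\,[v-d\nu t].
\end{eqnarray}
Since $\Ex[X_k\,\mathrm{sgn}\,T]=2\Ex[X_k;T>0]-1$, it follows that
\begin{equation}
\label{eq:test}
W(\hat A)\geq\Ex\Big[\mathrm{sgn}\,T\sum_k\lambda_kX_k\Big]
=(2pv-1)\,\Tr\hat A+2pdt\,\big[(1+\nu)\lambda_1-\nu\lambda_d\big].
\end{equation}

The last bracket is the quantity constrained by the measurement negativity. If $\hat R$ is self-adjoint with unit trace and its negative part has trace $\nu'\leq\nu$, then
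\[
\Tr(\hat A\hat R)\leq(1+\nu')\lambda_1-\nu'\lambda_d\leq(1+\nu)\lambda_1-\nu\lambda_d .
\]
Every pair in a self-adjoint expansion with $N_M\leq\nu$ therefore satisfies
\begin{equation}
\label{eq:pair}
W\big(\hat\Lambda(i)\big)\geq(2pv-1)\,\Tr\hat\Lambda(i)+2pdt\,\Tr\big(\hat\Lambda(i)\hat R(i)\big).
\end{equation}
The two traces on the right sum to $d$ and $D$, respectively. Eq.~(\ref{eq:average}) now gives $S_P\geq2pv-1+2ptD$, or
\begin{equation}
\label{eq:lower}
N_P\geq p\,[1+(D-1)t]-1.
\end{equation}
Maximizing over $t$ proves $N_P\geq f(\nu,D)$. The bound does not depend on the number of elements, and it already holds for the negative weight averaged over pure states.

\section{Optimal expansions}
\label{sec:optimal}

Equality in Eq.~(\ref{eq:test}) holds when $\sum_k\lambda_kX_k$ is the test variable itself. Thus Eq.~(\ref{eq:pair}) is an equality for the pair
\begin{equation}
\hat A_t=\mathrm{diag}\Big(1,\;1-\frac1v,\dots,1-\frac1v,\;1-\frac1u\Big),\qquad
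\hat R_0=(1+\nu)|1\rangle\langle1|-\nu|d\rangle\langle d|.
\end{equation}
Choose $t$ so that $\Tr(\hat A_t\hat R_0)=(D/d)\,\Tr\hat A_t$, that is,
\begin{equation}
\label{eq:root}
1+\frac\nu u=\frac Dd\Big(d-\frac1u-\frac{d-2}v\Big).
\end{equation}
Such a value exists. At $t=0$ the two sides are $1+\nu\leq D/d$, and as $u\to0$ the right side tends to $-\infty$ while the left side stays positive. At the solution $\Tr\hat A_t>0$, and $\hat\Lambda_0=d\hat A_t/\Tr\hat A_t$ satisfies
\begin{equation}
\label{eq:seed}
\Tr\hat\Lambda_0=d,\qquad\Tr(\hat\Lambda_0\hat R_0)=D,\qquad
W(\hat\Lambda_0)/d=2pv-1+2ptD\leq1+2f(\nu,D).
\end{equation}

This pair can be turned into an expansion by averaging over unitaries, a standard device in the theory of minimal projections \cite{Rud62}. For any $q\geq2$, the Haar average of $\hat U^{\otimes q}\otimes\hat U^{*\otimes q}$ lies in the convex hull of the values of this function. By Carath\'eodory's theorem, it equals an average over finitely many unitaries $\hat U_i$ with positive weights $w_i$. The same weights then reproduce the Haar averages of all lower orders. Define
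\begin{equation}
\label{eq:design}
\hat\Lambda(i)=w_i\,\hat U_i\hat\Lambda_0\hat U_i^\dagger,\qquad\hat R(i)=\hat U_i\hat R_0\hat U_i^\dagger.
\end{equation}
This expansion is normalized and has $N_M=\nu$. The operator $\sum_i\hat R(i)\otimes\hat\Lambda(i)$ commutes with every $\hat U\otimes\hat U$, so it is a combination of the identity and the swap. Its trace is $d$ and its product trace with the swap is $D$, which fixes it as
\begin{equation}
\sum_i\hat R(i)\otimes\hat\Lambda(i)=\eta\,\hat U_{\mathrm{SWAP}}+\frac{1-\eta}d\,\hat I\otimes\hat I,\qquad\eta=\frac{D-1}{d^2-1}.
\end{equation}
The expansion reproduces quantum statistics with visibility $\eta$, and it is complete for $D=d^2$.

Given $\epsilon>0$, take a polynomial that approximates $|x|$ within $\epsilon$ on the range of expectation values of $\hat\Lambda_0$, and let $q$ be at least its degree. The finite average and the Haar average of this polynomial agree, so every pure state satisfies
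\begin{equation}
\label{eq:approx}
\sum_i\big|\langle\phi|\hat\Lambda(i)|\phi\rangle\big|\leq W(\hat\Lambda_0)/d+2\epsilon.
\end{equation}
Mixed states obey the same bound by convexity. With Eq.~(\ref{eq:seed}) we obtain $N_P\leq f(\nu,D)+\epsilon$, which completes the proof of the first result. It also follows that the maximum in Eq.~(\ref{eq:main}) is attained at the solution of Eq.~(\ref{eq:root}), which is a quadratic equation in $t$ after clearing denominators.

For complete expansions of a qubit, the trade-off is
\begin{equation}
f(\nu,4)=\frac{(1-\nu)^2}{3(1+2\nu)}.
\end{equation}
In general dimension, the two end points are
\begin{equation}
f(0,d^2)=d\Big(\frac d{d+1}\Big)^{d-1}-1,\qquad f(d-1,d^2)=0,
\end{equation}
and $f(\nu,d^2)>0$ for all $\nu<d-1$, because the expression in Eq.~(\ref{eq:main}) has slope $D-d(1+\nu)$ at $t=0$. I claim no novelty for these end points. The first amounts to the projection constant of the space of functions $\langle\phi|\hat A|\phi\rangle$ \cite{Def24}. The second says that a tomographically complete POVM needs $N_M\geq d-1$, which also follows from the robustness of a maximally entangled state \cite{Vid99}.

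Between the end points, the trade-off has a simple limit. Write $K=1+d\nu$. Choosing $t=1/(2K)$ in Eq.~(\ref{eq:main}) gives a lower bound, and dropping the factor $(1-t)^{d-2}$ gives an upper bound,
\begin{equation}
\frac12\Big(1-\frac{d-2}{2K}\Big)\Big(1+\frac{d^2-1}{2K}\Big)-1\;\leq\;f(\nu,d^2)\;\leq\;\frac{(d^2-1-K)^2}{4K(d^2-1)}.
\end{equation}
Consequently,
\begin{equation}
\label{eq:plateau}
\nu\,f(\nu,d^2)=(1+o(1))\,\frac d4\qquad\text{when }\nu\to\infty\text{ and }d/\nu\to\infty.
\end{equation}
In this range, negativity can be moved from one side to the other, but the product of the two negativities cannot be pushed below $d/4$ at leading order.

\section{Orthogonal expansions}
\label{sec:ortho}

The expansions in Eq.~(\ref{eq:design}) are generally highly redundant, and they treat states and measurements differently. Orthogonal expansions have neither drawback, but Eq.~(\ref{eq:ortho}) fixes the size of their elements. To see what this implies, I use the sharp reverse H\"older inequality of Melbourne, Roysdon, Tang and Tkocz (Theorem 1 of \cite{Mel25} with $p=1$): every real random variable $\xi$ with mean zero and a log-concave density satisfies
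\begin{equation}
\label{eq:holder}
\Ex|\xi|\geq\sqrt{\Ex\xi^2/2}.
\end{equation}

Write an element of an orthogonal expansion as $\hat R=\hat A+\ii\hat B$ with $\hat A$ and $\hat B$ self-adjoint. Then $\Tr\hat A=1$, $\Tr\hat B=0$ and $\Tr\hat A^2+\Tr\hat B^2=d$. The variables $\xi_1=\langle g|\hat A|g\rangle-1$ and $\xi_2=\langle g|\hat B|g\rangle$ have mean zero and variances $\Tr\hat A^2$ and $\Tr\hat B^2$. Each is a shifted linear combination of independent exponential variables, so it is log-concave unless it vanishes identically. Convexity of the Euclidean norm and Eq.~(\ref{eq:holder}) give
\begin{equation}
W(\hat R)\geq\Ex\sqrt{\xi_1^2+\xi_2^2}-1\geq\sqrt{(\Ex|\xi_1|)^2+(\Ex|\xi_2|)^2}-1\geq\sqrt{d/2}-1.
\end{equation}
For an orthogonal expansion, the right side of Eq.~(\ref{eq:average}) is the mean of $W(\hat R(i))$ over the $d^2$ elements. Therefore
\begin{equation}
\label{eq:NPlow}
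N_P\geq\sqrt{d/8}-1.
\end{equation}

The measurement side can be solved exactly. If $\hat R$ is self-adjoint with unit trace and its negative part has trace $\nu$, then $d=\Tr\hat R^2\leq(1+\nu)^2+\nu^2$. Hence
\begin{equation}
\label{eq:NMlow}
N_M\geq\frac{\sqrt{2d-1}-1}2,
\end{equation}
with equality if all elements have rank two. Such an expansion exists in every dimension. Start from the orthonormal operator basis
\begin{equation}
\hat G_{jj}=|j\rangle\langle j|,\qquad
\hat G_{jl}=\frac{|j\rangle\langle l|+|l\rangle\langle j|}{\sqrt2}\quad(l>j),\qquad
\hat G_{jl}=\frac{\ii|j\rangle\langle l|-\ii|l\rangle\langle j|}{\sqrt2}\quad(l<j).
\end{equation}
For each $j$, take a real orthogonal $d\times d$ matrix $O^{(j)}$ whose $j$th column has all entries equal to $1/\sqrt d$, and set
\begin{equation}
\label{eq:ranktwo}
\hat R(j,k)=\sqrt d\,\sum_lO^{(j)}_{kl}\,\hat G_{jl}.
\end{equation}
These $d^2$ operators have unit trace and satisfy Eq.~(\ref{eq:ortho}). Each has the form $|j\rangle\langle\chi|+|\chi\rangle\langle j|$, so its rank is at most two, and its nonzero eigenvalues must be $(1\pm\sqrt{2d-1})/2$. This attains Eq.~(\ref{eq:NMlow}).

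The two bounds favor the same kind of element. Eq.~(\ref{eq:holder}) is an equality for the difference of two exponential variables, which corresponds to two eigenvalues of equal size and opposite sign. However, the rank of the elements only controls the average over states. To reach Eq.~(\ref{eq:NPlow}), the elements must also be oriented so that no state is much worse than the average.

\section{Quasi-probabilities with minimal negativity}
\label{sec:minimal}

A suitable orientation can be found at random. I first construct an orthonormal basis of rank-two operators in which all states have nearly optimal absolute sums, and then correct the traces by a reflection. The tools are those of the usual concentration and net argument \cite{Aub17}. Hoeffding's inequality \cite{Hoe63} states that a sum of independent variables with ranges of lengths $c_j$ exceeds its mean by $\tau$ with probability at most $\exp(-2\tau^2/\sum_jc_j^2)$. In addition, there is a net of at most $(3d)^{2d}$ unit vectors such that every unit vector lies within distance $1/d$ of one of them.

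A bound on this net extends to all states as follows. Let $\sigma$ be a seminorm on self-adjoint operators, with maximum $\sigma_{\max}$ over all states and maximum $\sigma_{\mathrm{net}}$ over the states of the net. The spectral decomposition gives $\sigma(\hat A)\leq\sigma_{\max}\|\hat A\|_1$, and projectors onto unit vectors within distance $1/d$ differ by at most $2/d$ in trace norm. Thus $\sigma_{\max}\leq\sigma_{\mathrm{net}}+2\sigma_{\max}/d$, or
\begin{equation}
\label{eq:net}
\sigma_{\max}\leq\frac{\sigma_{\mathrm{net}}}{1-2/d}.
\end{equation}

Let $d$ be large and put
\begin{equation}
n=\lceil d^{1/4}\rceil,\qquad r=\lfloor d/n\rfloor,\qquad\ell=\sqrt{3d\ln(3d)}.
\end{equation}
Since $d-rn<n\leq r$, the Hilbert space can be split into $r$ orthogonal blocks of dimensions $n_k\in\{n,n+1\}$. Within block $k$, take the $n_k^2$ operators of Eq.~(\ref{eq:ranktwo}) for dimension $n_k$, divided by $\sqrt{n_k}$. For each pair of blocks $k<l$, draw a Haar-random basis $\{|\alpha\rangle\}$ of block $k$ and a Haar-random basis $\{|\beta\rangle\}$ of block $l$, and take the $2n_kn_l$ operators
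\begin{equation}
\frac{|\alpha\rangle\langle\beta|+|\beta\rangle\langle\alpha|}{\sqrt2},\qquad
\frac{\ii|\alpha\rangle\langle\beta|-\ii|\beta\rangle\langle\alpha|}{\sqrt2}.
\end{equation}
All bases are drawn independently, so a block receives a new basis for each of its partners. Altogether we obtain an orthonormal basis of $d^2$ self-adjoint rank-two operators $\hat B_j$ with
\begin{equation}
\label{eq:Bprop}
\|\hat B_j\|_1\leq\sqrt2,\qquad|\Tr\hat B_j|\leq1/\sqrt n.
\end{equation}

Fix a pure state $|\psi\rangle$ and let $x_k$ be the length of its component in block $k$, so that $\sum_kx_k^2=1$. Consider $\sum_j|\langle\psi|\hat B_j|\psi\rangle|$. By the Cauchy-Schwarz inequality, the operators within block $k$ contribute at most $n_kx_k^2$, giving a total of at most $n+1$. The pair $k<l$ contributes
\begin{equation}
Y_{kl}=\sqrt2\sum_{\alpha,\beta}\big(|\mathrm{Re}\,z_{\alpha\beta}|+|\mathrm{Im}\,z_{\alpha\beta}|\big),\qquad
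z_{\alpha\beta}=\langle\psi|\alpha\rangle\langle\beta|\psi\rangle.
\end{equation}
The $Y_{kl}$ are independent. Since $\sum_{\alpha,\beta}|z_{\alpha\beta}|^2=x_k^2x_l^2$, they satisfy $0\leq Y_{kl}\leq2(n+1)x_kx_l$, and the squares of these ranges sum to at most $2(n+1)^2$.

To find the mean, note that $z_{\alpha\beta}$ has a uniform phase independent of its modulus, so $\Ex(|\mathrm{Re}\,z|+|\mathrm{Im}\,z|)=(4/\pi)\Ex|z|$. For a random unit vector in block $k$,
\begin{equation}
n_k\,\Ex|\langle\psi|\alpha\rangle|=\frac{\sqrt\pi}2\,x_k\,\frac{n_k\,\Gamma(n_k)}{\Gamma(n_k+1/2)}
\leq\frac{\sqrt\pi}2\,x_k\,\frac{n_k}{\sqrt{n_k-1/2}}\leq\frac{\sqrt\pi}2\,x_k\sqrt{n_k+1},
\end{equation}
where the first inequality is the log-convexity of the Gamma function. The factors of $\pi$ cancel, and
\begin{equation}
\sum_{k<l}\Ex Y_{kl}\leq\sqrt2\sum_{k<l}x_kx_l\sqrt{(n_k+1)(n_l+1)}
\leq\frac1{\sqrt2}\Big(\sum_kx_k\sqrt{n_k+1}\Big)^2\leq\frac{d+r}{\sqrt2}.
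\end{equation}
By Hoeffding's inequality, $\sum_{k<l}Y_{kl}$ exceeds this bound by $(n+1)\ell$ with probability at most $e^{-\ell^2}=(3d)^{-3d}$. The probability that this happens anywhere on the net is at most $(3d)^{-d}$. Fix a choice of bases for which it does not happen. Eq.~(\ref{eq:net}) then shows that every state satisfies
\begin{equation}
\label{eq:Bsum}
\sum_j|\Tr(\hat B_j\hat\rho)|\leq\frac{(d+r)/\sqrt2+(n+1)(\ell+1)}{1-2/d}=\frac d{\sqrt2}+O\big(d^{3/4}\sqrt{\ln d}\big).
\end{equation}

It remains to give all elements the same trace. Multiply each $\hat B_j$ by an independent random sign, which preserves Eqs.~(\ref{eq:Bprop}) and (\ref{eq:Bsum}), and define $\hat F=d^{-1}\sum_j\hat B_j$. Since $\sum_j\langle\psi|\hat B_j|\psi\rangle^2=1$, Hoeffding's inequality bounds the probability of $|\langle\psi|\hat F|\psi\rangle|>\sqrt2\,\ell/d$ by $2e^{-\ell^2}$. The sum of these probabilities over the net is less than one. By Eq.~(\ref{eq:net}), there is a choice of signs for which all states satisfy
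\begin{equation}
\label{eq:F}
|\Tr(\hat F\hat\rho)|\leq\frac{\sqrt2\,\ell}{d-2}.
\end{equation}
Reversing all signs if necessary, we may also assume $\Tr\hat F\leq0$.

Both $\hat F$ and $\hat I/\sqrt d$ have unit Hilbert-Schmidt norm. They are exchanged by the reflection along their difference
\begin{equation}
\hat Z=\hat F-\hat I/\sqrt d,\qquad h^2=\Tr\hat Z^2=2-2\,\Tr\hat F/\sqrt d\geq2.
\end{equation}
Applying this reflection to the basis defines the expansion,
\begin{equation}
\label{eq:final}
\hat R(j)=\sqrt d\,\Big(\hat B_j-\frac{2\,\Tr(\hat Z\hat B_j)}{h^2}\,\hat Z\Big).
\end{equation}
A reflection preserves product traces, so Eq.~(\ref{eq:ortho}) holds and $\Tr\hat R(j)=d\,\Tr(\hat F\hat B_j)=1$.

The correction is small on both sides. The Cauchy-Schwarz inequality gives $\sum_j|\Tr(\hat Z\hat B_j)|\leq dh$. Together with Eqs.~(\ref{eq:Bsum}) and (\ref{eq:F}), this yields
\begin{equation}
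S_P\leq\frac1{\sqrt d}\max_{\hat\rho}\Big[\sum_j|\Tr(\hat B_j\hat\rho)|+\sqrt2\,d\,|\Tr(\hat Z\hat\rho)|\Big]
\leq\sqrt{d/2}+O\big(d^{1/4}\sqrt{\ln d}\big).
\end{equation}
Similarly, $\|\hat Z\|_1\leq\sqrt d\,h$ and $|\Tr(\hat Z\hat B_j)|\leq1/d+1/\sqrt{nd}$, so that
\begin{equation}
S_M\leq\sqrt{2d}\,\Big(1+\frac1{\sqrt d}+\frac1{\sqrt n}\Big)=\sqrt{2d}+O\big(d^{3/8}\big).
\end{equation}
Combined with Eqs.~(\ref{eq:NPlow}) and (\ref{eq:NMlow}), these estimates prove Eq.~(\ref{eq:best}) and complete the second result. Note that $N_PN_M=(1+o(1))\,d/4$ for this expansion. According to Eq.~(\ref{eq:plateau}), no complete self-adjoint expansion with the same measurement negativity does better at leading order, however many elements it has.

We can now compare this optimum with the two representations that Zhu derived from the projectors $\hat\Pi_j$ of a SIC \cite{Zhu16},
\begin{equation}
\hat R^\pm(j)=\mp\kappa\,\hat\Pi_j+\frac{1\pm\kappa}d\,\hat I,\qquad\kappa=\sqrt{d+1}.
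\end{equation}
Each element has one eigenvalue of magnitude $x_\pm=\kappa-(\kappa\pm1)/d$ and $d-1$ eigenvalues of the opposite sign and magnitude $\kappa-x_\pm$. Conditioning on $X_2,\dots,X_d$ as in Sec.~\ref{sec:bound}, the positive part of $x_\pm X_1-(\kappa-x_\pm)\sum_{k>1}X_k$ is found to have mean $x_\pm^d/\kappa^{d-1}$. Hence $W(\hat R^\pm)=2x_\pm^d/\kappa^{d-1}\pm1$, and Eq.~(\ref{eq:average}) gives
\begin{equation}
N_P\geq\kappa\Big(1-\frac{1\pm1/\kappa}d\Big)^d-1=\frac{\sqrt d}e+O(1)
\end{equation}
for every SIC. Since $e^2<8$, both SIC representations have a strictly larger sum negativity than Eq.~(\ref{eq:final}) in all sufficiently large dimensions. The discrete Wigner function of odd dimensions \cite{Gro06} is subject to a still larger bound. Its elements have eigenvalues $\pm1$, so the central limit theorem applied to Eq.~(\ref{eq:exp}) gives $N_P\geq(1+o(1))\sqrt{d/(2\pi)}$, in line with the known behavior of random states \cite{Whi20}.

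\section{Complex elements}
\label{sec:complex}

Eq.~(\ref{eq:NPlow}) shows that complex elements cannot lower the leading order of $N_P$ in an orthogonal expansion. They can lower the trade-off, however, and the same method shows by how much.

For self-adjoint $\hat A$, testing Eq.~(\ref{eq:exp}) with $\mathrm{sgn}(X_1-X_d)$ gives $W(\hat A)\geq(\lambda_1-\lambda_d)/2$. Replacing $X_k$ by an independent copy $X_k'$ and using the triangle inequality gives $2W(\hat A)\geq|\lambda_k|\,\Ex|X_k-X_k'|=|\lambda_k|$. Now let $\hat H$ be self-adjoint with $\|\hat H\|_1\leq m$ and $|\Tr\hat H|\leq1$. With $c=(\lambda_1+\lambda_d)/2$,
\begin{equation}
\label{eq:AH}
\Tr(\hat A\hat H)=\Tr\big((\hat A-c\hat I)\hat H\big)+c\,\Tr\hat H\leq m\,\frac{\lambda_1-\lambda_d}2+|c|\leq(m+2)\,W(\hat A).
\end{equation}

For a pair $\hat\Lambda,\hat R$ from an expansion with $S_M\leq m$, let $\hat A_\theta$ and $\hat H_\theta$ be the self-adjoint parts of $e^{\ii\theta}\hat\Lambda$ and $e^{-\ii\theta}\hat R$. Then $\Tr\hat H_\theta=\cos\theta$, and a measurement in the eigenbasis of $\hat H_\theta$ shows that $\|\hat H_\theta\|_1\leq m$. The average over $\theta$ of $\Tr(\hat A_\theta\hat H_\theta)$ is $\frac12\mathrm{Re}\,\Tr(\hat\Lambda\hat R)$, and that of $W(\hat A_\theta)$ is $(2/\pi)W(\hat\Lambda)$. Averaging Eq.~(\ref{eq:AH}) and summing over the elements of a complete expansion, we obtain
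\begin{equation}
\frac{d^2}2\leq\frac2\pi(m+2)\sum_iW\big(\hat\Lambda(i)\big)\leq\frac2\pi(m+2)\,d\,S_P.
\end{equation}
This is the lower bound in Eq.~(\ref{eq:complex}).

For the upper bound, use Eq.~(\ref{eq:design}) with
\begin{equation}
\hat R_0=\frac{\hat I}d+(m-1)\,|1\rangle\langle2|,\qquad\hat\Lambda_0=\hat I+\frac{d^2-1}{m-1}\,|2\rangle\langle1|.
\end{equation}
Here $\Tr\hat R_0=1$, $\Tr\hat\Lambda_0=d$ and $\Tr(\hat\Lambda_0\hat R_0)=d^2$, so the expansion is normalized and complete. Every POVM satisfies $\sum_b|\langle2|\hat E(b)|1\rangle|\leq1$ by the Cauchy-Schwarz inequality, which gives $S_M\leq m$. Eq.~(\ref{eq:approx}) remains valid when $|z|$ is approximated by a polynomial in $z$ and $z^*$. Finally, $W(|2\rangle\langle1|)=\Ex|g_1|\,\Ex|g_2|=\pi/4$, so $W(\hat\Lambda_0)/d\leq1+\pi d/(4(m-1))$. This proves the third result. In the range of Eq.~(\ref{eq:plateau}), complex elements thus reduce the optimal product $N_PN_M$ from $d/4$ to $\pi d/16$.

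\section{Conclusions}

The conflict between positivity and completeness can be quantified without loss. For self-adjoint expansions, Eq.~(\ref{eq:main}) gives the least preparation negativity compatible with any given measurement negativity and degree of completeness, in every dimension. For complete expansions, the product of the two negativities is $d/4$ at leading order over the central range of the trade-off, and complex weights reduce it only by the factor $\pi/4$. The non-positive elements of causality identified in \cite{Hof20} are therefore far from being a small correction. In any complete description, at least one side carries a negative weight of order $\sqrt d$ or more.

This limit can be reached at leading order without redundancy and without breaking the symmetry between states and measurements. The smallest sum negativity of an orthogonal expansion with equal weights is asymptotically $\sqrt{d/8}$, and it is achieved by elements close to a difference of two projectors, rather than by the single projectors of a SIC. The construction is probabilistic and the statement is asymptotic. I have not determined the exact minimum of $N_P$ for orthogonal expansions in a fixed dimension, or the smallest dimension beyond which SICs are always outperformed. The exact trade-off for complex expansions in a fixed dimension also remains open.

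\end{document}
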